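\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{On 4-coloring of graphs with one crossing and distant vertices of degree five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Lidick\'y and Mohar conjectured that a 5-critical graph with one crossing always has a vertex of degree four, and more strongly, that minimum degree five and the absence of separating triangles make a graph with one crossing 4-colorable. They confirmed this by computer up to 28 vertices. We prove the first conjecture for graphs of arbitrary order whose vertices of degree five are far apart, and the second one for such graphs under an additional connectivity assumption. Both results come from a configuration of minimum degree five that remains reducible in the presence of a crossing. Its reducibility is proved by hand.
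\end{abstract}

The Four Color Theorem~\cite{AH,AHK} fails as soon as two edges are allowed to cross. In fact, infinitely many \emph{$5$-critical} graphs (graphs which are not 4-colorable although all their proper subgraphs are) can be drawn in the plane with one crossing. Given such a drawing, let us call the ends of the two crossed edges \emph{external} and the remaining vertices \emph{internal}. All graphs in this paper are simple, and a triangle is \emph{separating} if deleting its vertices leaves a disconnected graph. Dvo\v{r}\'ak, Lidick\'y and Mohar~\cite{DLM} proposed that vertices of degree four are responsible for all the examples.

\begin{conjecture}[\cite{DLM}]\label{conj-weak}
No 5-critical graph drawn in the plane with one crossing has minimum degree at least five.
\end{conjecture}

\begin{conjecture}[\cite{DLM}]\label{conj-strong}
A graph without separating triangles is 4-colorable whenever it can be drawn in the plane with one crossing so that every internal vertex has degree at least five.
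\end{conjecture}

The second conjecture implies the first. In~\cite{DLM}, it is verified by enumeration for graphs with at most 28 vertices, and it is shown to imply a generation theorem for non-4-colorable triangulated graphs with one crossing. We are not aware of any later progress on either conjecture.

To go beyond bounded order, one needs reducible configurations. These are hard to find, since two Kempe chains in complementary colors may pass through each other at the crossing. The authors of~\cite{DLM} report that small D-reducible configurations appear to be very rare in this setting, and suggest that large ones might behave better. We confirm this: a vertex of degree five surrounded by enough triangulated layers of vertices of degree six is reducible (Theorem~\ref{thm-redu}). This gives the following result towards Conjecture~\ref{conj-weak}, with no restriction on the order of the graph, its maximum degree, or the lengths of its faces.

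\begin{theorem}\label{thm-crit}
Every 5-critical graph drawn in the plane with one crossing has an internal vertex of degree four, or two internal vertices of degree five at distance less than $400$.
\end{theorem}

Conjecture~\ref{conj-strong} is more demanding, since a critical subgraph does not inherit the assumptions on the degrees. We say that a cycle $Z$ \emph{splits} a graph $G$ if $V(G)\setminus V(Z)$ can be partitioned into two sets, each of size greater than $350$, with no edges between them.

\begin{theorem}\label{thm-color}
Let $G$ be a graph of minimum degree at least five and without separating triangles, drawn in the plane with one crossing. If the internal vertices of degree five are pairwise at distance at least $400$ and no cycle of length at most $18$ splits $G$, then $G$ is 4-colorable.
\end{theorem}

For example, Theorem~\ref{thm-color} applies if we divide each face of the icosahedron into a sufficiently fine triangular grid and then add any edge crossing just one other edge. Let us stress that we do not settle either conjecture in full. Moreover, our assumptions can only be met by large graphs, so the theorems add infinite classes to the cases verified in~\cite{DLM} and do not replace that computation. We have not tried to optimize the constants.

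The distance assumption has a precedent in the history of the Four Color Theorem, where triangulations with no adjacent vertices of degree five were treated separately~\cite{AHM}. In the planar setting, reducibility of rings of vertices of degree six goes back to Birkhoff~\cite{Bir} and Franklin~\cite{Fra}, and our use of one color on a regular pattern of vertices comes from their reductions. Inoue et al.~\cite{IKMMTT} recently found a D-reducible configuration with all degrees equal to six. With a crossing, regions in which all degrees are even are subject to the parity obstruction of Fisk~\cite{Fisk}; see~\cite{DMSS} for a related topological condition. The single vertex of odd degree in our configuration serves to remove this obstruction.

Section~\ref{sec-kempe} describes how the crossing can interfere with Kempe's argument for vertices of degree four. In Section~\ref{sec-cone}, we define the configuration and exhibit a family of precolorings which extend to it, and in Section~\ref{sec-redu}, we show that one of these precolorings can always be reached. Theorems~\ref{thm-crit} and~\ref{thm-color} are derived by discharging in Section~\ref{sec-disch}. We close with comments on the limits of the method in Section~\ref{sec-final}.

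\section{Kempe chains and the crossing}\label{sec-kempe}

A \emph{rooted graph} is a plane graph $F$ whose outer face is bounded by an induced 4-cycle $K=x_1x_2x_3x_4$. The vertices of $K$ are \emph{external}; all other vertices, and all faces except for the outer one, are \emph{internal}. Let $F^+$ be obtained from $F$ by adding the \emph{diagonals} $x_1x_3$ and $x_2x_4$, crossing in the outer face. A \emph{rainbow coloring} of $F$ is a proper 4-coloring of $F^+$, and $F$ is \emph{colorable} if it has one. We use the following consequence of the Four Color Theorem.

\begin{lemma}[{\cite[Section 1]{DLM}}]\label{lemma-root}
If a graph $G$ drawn in the plane with one crossing is not 4-colorable, then the ends of the crossed edges form a clique of size four, and $G=F^+$ for a rooted graph $F$ whose diagonals are the crossed edges.
\end{lemma}

A rooted graph $H$ is \emph{critical} if $H^+$ is 5-critical.

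\begin{observation}\label{obs-crit}
Every non-colorable rooted graph $F$ has a critical rooted subgraph $H$ with the same outer cycle. The graph $H$ is 2-connected, its internal vertices have degree at least four, and its external vertices have degree at least three.
\end{observation}
\begin{proof}
A 5-critical subgraph of $F^+$ contains both diagonals by the Four Color Theorem, and contains $K$ by Lemma~\ref{lemma-root}. It is 2-connected and has minimum degree at least four. Since $K$ is 2-connected, deleting the diagonals preserves 2-connectivity.
\end{proof}

For a rainbow coloring $\varphi$, the sets $\{\varphi(x_1),\varphi(x_3)\}$ and $\{\varphi(x_2),\varphi(x_4)\}$ are the \emph{crossed pairs} of colors. For $i\in\{1,\ldots,4\}$, the \emph{root chain} $Q_i$ is the component containing $x_i$ of the subgraph of the rooted graph induced by the colors $\varphi(x_i)$ and $\varphi(x_{i+2})$, with indices taken modulo four. Note that the root chains do not use the diagonals.

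\begin{lemma}\label{lemma-stuck}
Let $F$ be a non-colorable rooted graph, let $w$ be an internal vertex of degree at most four, and let $\varphi$ be a rainbow coloring of $F-w$. Then $w$ has four neighbors, say $n_1,\ldots,n_4$ in cyclic order, and
\begin{itemize}
\item[\textnormal{(i)}] the crossed pairs are $\{\varphi(n_1),\varphi(n_3)\}$ and $\{\varphi(n_2),\varphi(n_4)\}$, and
\item[\textnormal{(ii)}] the four root chains are pairwise disjoint and each of them contains a neighbor of $w$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\varphi$ does not extend to $w$, this vertex has four neighbors of distinct colors. For $i\in\{1,2\}$, the graph $F^+-w$ contains a path $P_i$ from $n_i$ to $n_{i+2}$ using only the colors of its ends, as otherwise a Kempe change would free a color for $w$. The paths $P_1$ and $P_2$ are disjoint, and thus by planarity, however we choose them, each of them contains one of the diagonals. This proves (i).

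Say $x_1x_3\in E(P_1)$. The two components of $P_1-x_1x_3$ show that one of $Q_1$ and $Q_3$ contains $n_1$ and the other contains $n_3$. Moreover, $Q_1\neq Q_3$, as otherwise $P_1$ could be chosen to avoid the diagonal. The same argument applies to $Q_2$ and $Q_4$, proving (ii).
\end{proof}

It follows that the crossing can obstruct only one vertex at a time.

\begin{lemma}\label{lemma-one}
Let $W$ be a non-empty independent set of internal vertices of degree at most four in a rooted graph $F$. If $F-W$ is colorable, then $F-w$ is colorable for some $w\in W$.
\end{lemma}
\begin{proof}
Let $W'\subseteq W$ be minimal such that $F-W'$ has a rainbow coloring $\varphi$, and suppose that $W'$ contains distinct vertices $w_1$ and $w_2$. Apply Lemma~\ref{lemma-stuck} to $F-(W'\setminus\{w_i\})$, $w_i$, and $\varphi$, for $i\in\{1,2\}$. The four root chains of $\varphi$ are disjoint, and each contains a neighbor of $w_1$ as well as a neighbor of $w_2$. Adding a vertex adjacent to all of $K$ in the outer face of $F$ thus gives a plane graph with a $K_{3,4}$ minor, which is a contradiction. Hence $|W'|\le 1$.
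\end{proof}

Next, we show that three vertices of degree four in a row are reducible. A related statement on two adjacent vertices of degree four incident with a 4-face appears in~\cite[Section 4]{DLM}.

\begin{lemma}\label{lemma-three}
A critical rooted graph $H$ contains no induced path $u_1u_2u_3$ of internal vertices of degree four such that the edges $u_2u_1$ and $u_2u_3$ are consecutive in the cyclic order around $u_2$.
\end{lemma}
\begin{proof}
Suppose that such a path exists. Let $u_1,b_1,b_2,u_3$ be the neighbors of $u_2$ in cyclic order. Let $a$ and $c$ be the neighbors of $u_1$ and $u_3$, respectively, which are opposite to $u_2$ in the cyclic order.

Consider any rainbow coloring $\varphi$ of $H'=H-\{u_1,u_2,u_3\}$; one exists by criticality. There is a color $\alpha$ available at $u_1$, a color $\beta$ available at $u_3$, and at least two colors are available at $u_2$. Since $\varphi$ does not extend to $H$, we have $\alpha\neq\beta$, and $\varphi(b_1)$ and $\varphi(b_2)$ are the two remaining colors. We now apply Lemma~\ref{lemma-stuck}(i) three times.
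\begin{itemize}
\item Coloring $u_1$ by $\alpha$ and $u_3$ by $\beta$ shows that the crossed pairs are $\{\alpha,\varphi(b_2)\}$ and $\{\beta,\varphi(b_1)\}$.
\item Coloring $u_2$ by $\alpha$ and $u_3$ by $\beta$ shows that $\{\alpha,\varphi(a)\}$ is a crossed pair.
\item Coloring $u_1$ by $\alpha$ and $u_2$ by $\beta$ shows that $\{\beta,\varphi(c)\}$ is a crossed pair.
\end{itemize}
Therefore, $\varphi(a)=\varphi(b_2)$ and $\varphi(c)=\varphi(b_1)$.

These two equalities hold in every rainbow coloring of $H'$, and thus no Kempe change can break them. Hence, $(H')^+$ contains a path $P$ from $b_2$ to $a$ in colors $\beta$ and $\varphi(b_2)$, and a path $P'$ from $b_1$ to $c$ in colors $\alpha$ and $\varphi(b_1)$; the paths may have length zero. Neither of these pairs of colors is crossed, and thus both paths avoid the diagonals. In the plane graph $H$, the cycle formed by $P$ and the path $au_1u_2b_2$ separates $b_1$ from $u_3$. However, this cycle is disjoint from the path $P'+cu_3$, which is a contradiction.
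\end{proof}

\begin{corollary}\label{cor-three}
Let $f$ be a face of length at least four in a critical rooted graph $H$. Among any three consecutive vertices of the cycle bounding $f$, at least one is external or has degree at least five.
\end{corollary}
\begin{proof}
Otherwise, Lemma~\ref{lemma-three} implies that the three vertices form a triangle. This triangle is disjoint from $K$ and separates the other two neighbors of the middle vertex from the rest of the boundary of $f$. However, the 5-critical graph $H^+$ has no separating clique.
\end{proof}

\section{Coloring a cone}\label{sec-cone}

Let $C_0,C_1,\ldots$ be concentric cycles in the plane, where $C_0$ is the innermost one and $C_j$ has length $5(2j+1)$. Divide $C_j$ into five consecutive paths, and for $i\in\{1,\ldots,5\}$, denote the vertices of the $i$-th path by $c^i_j(-j),\ldots,c^i_j(j)$ in clockwise order. The vertex $c^i_j(x)$ is \emph{outward} if $x\equiv j\pmod 2$, and \emph{inward} otherwise. Let $\Lambda$ be obtained from these cycles by joining each outward vertex $c^i_j(x)$ to the inward vertex $c^i_{j+1}(x)$. Then $\Lambda$ is a cubic plane graph with one face bounded by the 5-cycle $C_0$ and all other faces bounded by induced 6-cycles.

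The \emph{cone} $\Gamma$ is the triangulation obtained by adding to each face of $\Lambda$ a \emph{face vertex} adjacent to all vertices of this face. The face vertex $o$ inside $C_0$ is the \emph{apex}. It has degree five, and all other vertices of $\Gamma$ have degree six. Let $\Gamma_k$ be the subgraph of $\Gamma$ drawn in the closed disk bounded by $C_k$.

We only need coordinates in one of the five sectors, and we write $c_j(x)$ for $c^1_j(x)$. For $x\equiv j\pmod 2$ and $|x|\le j-2$, let $f_j(x)$ be the face vertex adjacent to the six vertices $c_{j-1}(x')$ and $c_j(x')$ with $|x'-x|\le 1$.

Borodin~\cite{Bor} and Erd\H{o}s, Rubin and Taylor~\cite{ERT} proved that a connected graph can be colored from any lists of sizes at least the degrees of its vertices, unless each of its blocks is a clique or an odd cycle. We use this as follows.

\begin{observation}\label{obs-brooks}
Consider a proper partial 4-coloring of $\Gamma_k$, and let $U$ be a set of uncolored vertices of $C_0\cup\cdots\cup C_{k-1}$ such that $\Lambda[U]$ is connected and contains an induced 6-cycle. If all face vertices with a neighbor in $U$ have the same color, then the coloring extends to $U$.
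\end{observation}
\begin{proof}
Give each vertex of $U$ the list of the other three colors, except for those used on its neighbors in $\Lambda$. As $\Lambda$ is cubic, the size of the list is at least the degree of the vertex in $\Lambda[U]$. The block containing the 6-cycle is neither a clique nor an odd cycle.
\end{proof}

A proper 4-coloring of $C_k$ is \emph{good} if one of the following holds:
\begin{itemize}
\item[(a)] the color $4$ is not used;
\item[(b)] the color $4$ is used only on an inward vertex $c_k(t)$ with $|t|\le k-7$, and the two neighbors of this vertex in $C_k$ have different colors;
\item[(c)] the color $4$ is used only on an outward vertex $c_k(t)$ with $|t|\le k-8$.
\end{itemize}

\begin{lemma}\label{lemma-extend}
For $k\ge 7$, every good coloring $\psi$ of $C_k$ extends to a 4-coloring of $\Gamma_k$.
\end{lemma}
\begin{proof}
In case (a), we give all face vertices the color $4$ and apply Observation~\ref{obs-brooks} to the rest.

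Let us consider case (b). Put $y_j(x)=c_{k-j}(t+x)$ and $g_j(x)=f_{k-j}(t+x)$. Thus, $y_j(x)y_{j+1}(x)$ is an edge when $x+j$ is even. When $x+j$ is odd, $g_j(x)$ is adjacent to $y_j(x')$ and $y_{j+1}(x')$ for $|x'-x|\le 1$. We can assume that $y_0(-1)$, $y_0(0)$, and $y_0(1)$ have colors $1$, $4$, and $2$, respectively.

Let $P$ be the path which starts with
$$y_1(-2),\ y_1(-3),\ y_2(-3),\ y_2(-4),\ y_3(-4),$$
continues along $C_{k-3}$ in the direction avoiding $y_3(-3),\ldots,y_3(3)$, and ends with
$$y_3(4),\ y_2(4),\ y_2(3),\ y_1(3),\ y_1(2).$$
This path is induced and has $|V(C_{k-3})|-7+8$ vertices, which is an even number. Hence, we can color it alternately by $1$ and $2$ so that $y_1(-2)$ has color $1$ and $y_1(2)$ has color $2$. The only edges between $P$ and $C_k$ are $y_1(-2)y_0(-2)$ and $y_1(2)y_0(2)$, and they are properly colored, since $\psi(y_0(-2))\in\{2,3\}$ and $\psi(y_0(2))\in\{1,3\}$. Next, we color
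\begin{itemize}
\item $g_0(-1)$ by the color in $\{2,3\}\setminus\{\psi(y_0(-2))\}$, and $g_0(1)$ by the color in $\{1,3\}\setminus\{\psi(y_0(2))\}$;
\item $y_1(-1)$, $y_1(1)$, and $y_2(0)$ by $4$;
\item $y_1(0)$ by a color $\lambda\in\{1,2,3\}$ used on neither $g_0(-1)$ nor $g_0(1)$;
\item $g_1(0)$ by a color $\mu\in\{1,2\}\setminus\{\lambda\}$, and $y_2(-1)$ and $y_2(1)$ by $\nu=3-\mu$.
\end{itemize}
The following table shows the result on $\Lambda$, where $*$ is a color given by $\psi$ and a dot marks an uncolored vertex.
$$\begin{array}{c|ccccccccc}
x&-4&-3&-2&-1&0&1&2&3&4\\\hline
y_0(x)&*&*&*&1&4&2&*&*&*\\
y_1(x)&\cdot&2&1&4&\lambda&4&2&1&\cdot\\
y_2(x)&2&1&\cdot&\nu&4&\nu&\cdot&2&1\\
y_3(x)&1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&2
\end{array}$$

Let $R$ be the cycle formed by $P$ and the vertices $y_1(1)$, $y_1(0)$, and $y_1(-1)$. Give the color $4$ to the uncolored face vertices outside $R$, and the color $3$ to those inside $R$. The coloring remains proper. Indeed, the only face vertices outside $R$ with a neighbor of color $4$ are $g_0(\pm1)$. The only colored vertex of $\Lambda$ on or inside $R$ that may have color $3$ is $y_1(0)$, and the only face vertex inside $R$ adjacent to it is $g_1(0)$.

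The uncolored vertices outside $R$ form a subpath of $C_{k-1}$ and a subpath of $C_{k-2}$, each running through all of the other four sectors. The uncolored vertices inside $R$ are $y_2(\pm2)$, $y_3(-3),\ldots,y_3(3)$, and the vertices of $C_0\cup\cdots\cup C_{k-4}$. Each of these two sets induces a connected subgraph of $\Lambda$ containing an induced 6-cycle, and thus two applications of Observation~\ref{obs-brooks} finish the coloring.

In case (c), we can assume that $\psi(c_k(t-1))=1$ and $\psi(c_k(t+1))\in\{1,2\}$. Color $f_k(t)$ by $3$ and all other face vertices between $C_{k-1}$ and $C_k$ by $4$. Color $c_{k-1}(t-1)$, $c_{k-1}(t)$, and $c_{k-1}(t+1)$ in order by $2,1,2$ if $\psi(c_k(t+1))=1$, and by $2,4,1$ otherwise. This is proper, since $f_k(t)$ is the only face vertex between the two cycles adjacent to $c_k(t)$ or $c_{k-1}(t)$. The rest of $C_{k-1}$ is a path, which we color greedily by $1$, $2$, and $3$, proceeding from both ends towards one of its inward vertices. When a vertex is reached, at most two of its neighbors in $\Lambda$ are colored. We obtain a coloring of $C_{k-1}$ satisfying (a) or (b), which extends to $\Gamma_{k-1}$ by the previous cases.
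\end{proof}

\section{Reducibility of the cone}\label{sec-redu}

A rooted graph $F$ \emph{contains $\Gamma_k$} if $\Gamma_k$ is (isomorphic to) a subgraph of $F$ consisting of internal vertices, and all triangular faces of $\Gamma_k$ are faces of $F$.

\begin{theorem}\label{thm-redu}
Let $F$ be a rooted graph containing $\Gamma_{45}$. If $F-V(\Gamma_{35})$ is colorable, then so is $F$.
\end{theorem}
\begin{proof}
Let $F_0$ be obtained from $F$ by deleting the vertices drawn strictly inside $C_{35}$. By Lemma~\ref{lemma-extend}, it suffices to find a rainbow coloring of $F_0$ which is good on $C_{35}$. Let $F^*$ be obtained from $F_0$ by adding a vertex $z$ adjacent to all vertices of $C_{35}$, and let $S=\{c_{35}(x):|x|\le 28\}$. We first show that
\begin{itemize}
\item[$(\star)$] $F^*-S$ is colorable.
\end{itemize}

Otherwise, let $H$ be a critical rooted subgraph of $F^*-S$, and call the vertices of $F^*$ not belonging to $H$ \emph{missing}. A vertex of degree six in $F^*$ with three missing neighbors is itself missing, provided that it is internal. Suppose that $35\le j\le 42$, $m\le 28$, and $c_j(x)$ is missing whenever $|x|\le m$. Then the following vertices are missing as well:
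\begin{itemize}
\item $f_{j+1}(x)$ for $|x|\le m-1$, because of its three neighbors in $C_j$;
\item each inward vertex $c_{j+1}(x)$ with $|x|\le m-2$, because of $c_j(x)$ and $f_{j+1}(x\pm1)$;
\item each outward vertex $c_{j+1}(x)$ with $|x|\le m-3$, because of $f_{j+1}(x)$ and $c_{j+1}(x\pm1)$.
\end{itemize}
Starting from $S$, we conclude that all vertices $c_j(x)$ and $f_j(x)$ with $36\le j\le 43$ and $|x|\le 4$ are missing. Let $B_r(p)$ denote the set of vertices at distance at most $r$ from $p$ in $\Gamma$. Since each of the coordinates $j$ and $x$ changes by at most one along an edge, all of $B_3(c_{40}(0))$ is missing.

Consider now any vertex $p\in V(C_{40})$ such that all of $B_3(p)$ is missing. The set $B_4(p)$ lies strictly between $C_{35}$ and $C_{45}$ and forms a regular hexagon of the triangular lattice. Its boundary consists of six corners and of six induced three-vertex paths between them. Each vertex of such a path has two neighbors in $B_3(p)$. If the whole path belonged to $H$, its vertices would have degree four in $H$ and its two edges would be consecutive around the middle vertex, contrary to Lemma~\ref{lemma-three}. Thus, one vertex of the path is missing. It gives a third missing neighbor to the adjacent vertices of the path, and it follows that the whole path is missing. Each corner then has three missing neighbors. Therefore, all of $B_4(p)$ is missing, and this set includes $B_3(p')$ for each neighbor $p'$ of $p$.

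By moving $p$ along $C_{40}$, we see that $H$ is disjoint from this cycle. Since $H$ is connected and contains $K$, it is drawn outside $C_{40}$. Hence, $H$ is a subgraph of the colorable graph $F-V(\Gamma_{35})$. This contradiction proves $(\star)$.

Let $I$ and $O$ be the sets of inward and outward vertices of $S$, that is, of those with $x$ even and odd, respectively. Both sets are independent. The vertices of $I$ have degree four in $F^*$. Each vertex of $O$ has two neighbors in $I$, and its other neighbors are $z$ and three vertices drawn outside $C_{35}$. In the rest of the proof, we always name the colors so that $z$ has color $4$.

Suppose first that $F^*-I$ is colorable. By Lemma~\ref{lemma-one}, $F^*-y$ has a rainbow coloring for some $y\in I$. If this coloring extends to $F^*$, then we obtain a coloring of $C_{35}$ satisfying (a). Otherwise, the three neighbors of $y$ other than $z$ have colors $1$, $2$, and $3$. We delete $z$ and give $y$ the color $4$, obtaining a rainbow coloring of $F_0$ which satisfies (b) on $C_{35}$.

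Hence, we can assume that $F^*-I$ is not colorable. By $(\star)$ and Lemma~\ref{lemma-one} applied to $F^*-I$ and the set $O$, there exists $y\in O$ such that $F^*-I-y$ is colorable. Let $N$ consist of the two neighbors of $y$ in $I$. The set $W=(I\setminus N)\cup\{y\}$ is independent, its vertices have degree four in $F^*-N$, and $F^*-N-W=F^*-I-y$. By Lemma~\ref{lemma-one}, $F^*-N-w$ has a rainbow coloring $\varphi$ for some $w\in W$. Since $F^*-I$ is not colorable, we must have $w=y$, and the three neighbors of $y$ drawn outside $C_{35}$ must have colors $1$, $2$, and $3$. The vertices of $N$ have degree three in $F^*-y$, and thus $\varphi$ extends to them, using colors other than $4$. We now delete $z$ and give $y$ the color $4$. As $y=c_{35}(t)$ with $|t|\le 27$, the resulting rainbow coloring of $F_0$ satisfies (c) on $C_{35}$.
\end{proof}

Discharging only gives information on degrees and face lengths, and so we need to exclude the possibility that the cone overlaps itself. An internal vertex $v$ of degree five in a rooted graph is \emph{lone} if all vertices at distance at most $190$ from $v$ are internal and incident only with triangular faces, and all of them except for $v$ have degree six.

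\begin{lemma}\label{lemma-embed}
If $v$ is a lone vertex of a rooted graph $F$, then $F$ contains $\Gamma_{45}$ with apex $v$.
\end{lemma}
\begin{proof}
Make each triangular face of $F$ and of $\Gamma$ an equilateral triangle with unit sides. Then $\Gamma$ is a Euclidean cone with total angle $300^\circ$ at $o$; let $|p|$ be the distance of a point $p$ of this cone from $o$. The face vertices of adjacent faces of $\Lambda$ are at distance $\sqrt3$, and thus every point $p$ of $\Gamma_{45}$ satisfies $|p|\le 45\sqrt3+1<79$.

The surface formed by the triangles of $F$ is flat at the vertices of degree six near $v$. Consider a straight line in this surface starting at $v$. By unfolding the triangles along it to the triangular lattice, we see that the triangles met by its initial part of length $\ell\le158$ have all their vertices at graph distance at most $2\ell/\sqrt3+2<190$ from $v$. Hence, the line can be continued up to length $158$, unless it returns to $v$ earlier. Identify a small neighborhood of $o$ with a small neighborhood of $v$. For a point $p$ of the cone, let $\eta(p)$ be the end of the straight line of length $|p|$ leaving $v$ in the direction of $p$.

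We claim that no line of length at most $158$ returns to $v$. Otherwise, let $L$ be the length of a shortest one. Then $\eta$ is defined for $|p|\le L$, and it is an orientation-preserving local isometry for $|p|<L$. Traversing the returning line in its two directions gives distinct points $p$ and $p'$ with $|p|=|p'|=L$. Along a straight line, the oriented angle with the edges is constant modulo $60^\circ$. Therefore, the segments $op$ and $op'$ divide the angle at $o$ into two multiples of $60^\circ$, and the smaller one is $\theta\in\{60^\circ,120^\circ\}$.

Lay the corresponding sector of radius $L$ in the plane. The circumcenter $q$ of the triangle $pop'$ belongs to this sector, and a rotation $\rho$ about $q$ by $180^\circ-\theta$ takes $p'$ to $o$ and $o$ to $p$. The maps $\eta$ and $\eta\circ\rho$ agree on the segment $p'o$, and since they are orientation-preserving local isometries, they agree on the whole triangle $p'oq$. Thus, $\eta$ identifies the sides $qp'$ and $qo$ of this triangle, which enclose an angle of at most $120^\circ$. This is impossible, as the total angle at $\eta(q)$ is at least $300^\circ$. The claim follows.

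Consequently, $\eta$ is a local isometry for $|p|<158$, and $o$ is the only such point mapped to $v$. Suppose that $\eta(p)=\eta(p')$, where $|p|,|p'|<79$. The image of the segment $po$ lifts to a segment starting at $p'$ and staying at distance less than $158$ from $o$. It ends in a preimage of $v$, that is, in $o$. Thus, $op$ and $op'$ correspond to the same line from $v$, and $p=p'$. We conclude that $\eta$ is injective on $\Gamma_{45}$. Since it maps triangles to faces of $F$, the lemma holds.
\end{proof}

\section{Discharging}\label{sec-disch}

Let $|f|$ denote the length of a face $f$. By Euler's formula, every connected plane graph satisfies
\begin{equation}\label{eq-euler}
\sum_u (6-\deg u)+\sum_f (6-2|f|)=12,
\end{equation}
where the sums are over all vertices and all faces. Both our theorems follow from the next lemma.

\begin{lemma}\label{lemma-main}
Let $F$ be a connected rooted graph in which all internal vertices have degree at least five, and those of degree five are pairwise at distance at least $400$. If $F$ is not colorable, then it has a critical rooted subgraph $H$ with an internal face of length at most $18$ whose interior contains more than $350$ vertices of $F$.
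\end{lemma}
\begin{proof}
By Lemma~\ref{lemma-embed}, each lone vertex of $F$ is the apex of a copy of $\Gamma_{45}$. These copies are pairwise disjoint, since each lies within distance $91$ of its apex. By repeated use of Theorem~\ref{thm-redu}, the graph stays non-colorable after we delete all the corresponding copies of $\Gamma_{35}$. Let $H$ be a critical rooted subgraph of what remains, and suppose for a contradiction that it has no face as required.

Call a face of $H$ \emph{long} if its length is at least $19$. Let $J$ be the connected plane graph obtained from $F$ by deleting all vertices and edges drawn in the interiors of the long faces. Since $\Gamma_{35}$ is connected and has more than $350$ vertices, each of the deleted copies lies in a long face. Hence, $J$ contains no lone vertex of $F$.

Give each vertex and face of $J$ the charge equal to its term in~(\ref{eq-euler}). A \emph{source} is an internal vertex of $J$ with positive charge which is not incident with a long face. It has the same degree in $J$ as in $F$, and thus this degree is five. A source $v$ is not lone in $F$, and consequently $J$ has a vertex $u_v$ at distance at most $190$ from $v$ in $J$ such that
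\begin{itemize}
\item[(1)] $u_v$ is external, or
\item[(2)] $u_v$ is incident with an internal face of $J$ of length at least four, or
\item[(3)] $u_v$ is internal and has degree at least seven in $J$.
\end{itemize}
Indeed, if neither (1) nor (2) occurs, then the vertices within this distance have the same neighbors and incident faces in $J$ as in $F$, and $v$ is the only one of degree five among them. We redistribute the charge by the following rules.
\begin{itemize}
\item Each internal vertex with positive charge which is incident with a long face sends all its charge to one such face.
\item Each source $v$ chooses one of the cases that applies to $u_v$. It sends $1$ to the outer face in case (1), to the face in question in case (2), and to $u_v$ in case (3).
\end{itemize}

For distinct sources $v$ and $v'$, the distance between $u_v$ and $u_{v'}$ is at least $20$. In particular, each vertex receives at most $1$, and so all internal vertices end up with non-positive charge.

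Consider an internal face $f$ of $J$ which receives charge from $s$ sources. Then $s\le1$ or $|f|\ge20s$, and $s=0$ if $|f|=3$. If $f$ is not long, then its final charge is $6-2|f|+s\le0$. Suppose that $f$ is long. Each incident vertex sends at most $2$ to $f$, with equality only if it is internal and has degree four in $H$. By Corollary~\ref{cor-three}, at least $\lceil |f|/3\rceil$ of the incident vertices send at most $1$. Hence, the final charge of $f$ is at most $6-\lceil |f|/3\rceil+s$. This is non-positive, since $|f|\ge19$, and $|f|\ge 20s$ when $s\ge2$.

Finally, each external vertex has charge at most $3$, and the outer face has charge at most $-2+1$. The total charge is therefore at most $11$, contradicting~(\ref{eq-euler}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-crit}]
By Lemma~\ref{lemma-root}, the graph is $F^+$ for a critical rooted graph $F$. If the conclusion fails, then $F$ satisfies the assumptions of Lemma~\ref{lemma-main}. The lemma gives a non-colorable proper subgraph of $F$, which is a contradiction.
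\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-color}]
Suppose that $G$ is not 4-colorable, and let $G=F^+$ as in Lemma~\ref{lemma-root}. Since the triangle $x_1x_2x_3$ is not separating, $G$ is connected, and so is $F$. Let $H$ and its face $f$ be given by Lemma~\ref{lemma-main}, and let $Z$ be the cycle bounding $f$. The length of $Z$ is at least four, as $G$ has no separating triangles. Let $B$ be the set of vertices of $F$ drawn strictly outside $Z$. Since $Z$ does not split $G$, we have $|B|\le350$.

Let $J$ be obtained from $F$ by deleting everything drawn in the interior of $f$. This graph is connected and has at most $368$ vertices, and thus $B$ contains at most one internal vertex of degree five. In~(\ref{eq-euler}) for $J$, the outer face contributes $-2$, the face $f$ contributes $6-2|V(Z)|$, and no other face contributes a positive amount. Hence,
$$\sum_{u\in V(Z)}(4-\deg_J u)+\sum_{u\in B}(6-\deg_J u)\ge 8.$$
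Let $e$ be the number of external vertices in $Z$, and let $r$ be the number of internal vertices in $Z$ whose degree in $H$ is at least five. Corollary~\ref{cor-three} implies $e+r\ge2$. The first sum is at most $e-r$ by Observation~\ref{obs-crit}. The external vertices in $B$ have degree at least five in $G$ and at least four in $J$, so the second sum is at most $2(4-e)+1$. Together, the sums are at most $9-e-r\le7$, which is a contradiction.
\end{proof}

\section{What is left of the conjectures?}\label{sec-final}

The degree of the apex enters the proof of Lemma~\ref{lemma-extend} through the parity of the path $P$, and this cannot be avoided. Suppose that we build the cone from six sectors, so that all its degrees are six, and that a coloring as in (b) extends to $\Gamma_k$. Join the two neighbors of $c_k(t)$ in $C_k$ by an edge, and add a vertex of color $4$ adjacent to all vertices of $C_k-c_k(t)$. We obtain a 4-colored triangulation of the sphere with exactly four vertices of odd degree, of colors $1$, $2$, $4$, and $4$. This contradicts the theorem of Fisk~\cite{Fisk} that in such a triangulation, the numbers of vertices of odd degree in the four color classes all have the same parity.

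By Theorem~\ref{thm-crit}, the remaining case of Conjecture~\ref{conj-weak} is that of graphs with nearby vertices of degree five. For Conjecture~\ref{conj-strong}, one must in addition deal with the short faces of a critical subgraph described in Lemma~\ref{lemma-main}. In neither situation do we have a wide annulus of vertices of degree six at our disposal, and our proof of Theorem~\ref{thm-redu} needs one. On the other hand, Lemmas~\ref{lemma-one} and~\ref{lemma-three} make no assumption on the degrees of the surrounding vertices, and they remain available for the study of other configurations.

\end{document}
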